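\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,array}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{The length of a compact Lie group via its root lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group. The length of $G$ is the largest
number of steps in a chain of closed connected subgroups. Burness, Liebeck and
Shalev calculated it for every simple $G$, using the classification of the
maximal connected subgroups. We give a short proof of their theorem that needs
no classification of subgroups or of representations. We show that the length of
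$G$ is its rank plus the largest number of terms in a sequence of roots, none of
which is an integral combination of its predecessors. A volume estimate in the
root lattice then determines this number.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Longest chains of subgroups were first studied in finite groups; for instance,
Cameron, Solomon and Turull \cite{CST} found their length in the symmetric
groups. Burness, Liebeck and Shalev took up the corresponding problem for
connected subgroups, first in algebraic groups \cite{BLSalg} and then in compact
Lie groups \cite{BLS}. Sercombe \cite{Ser} went on to treat real algebraic
groups, with the compact case as an input.

Let $G$ be a compact connected Lie group. Its \emph{length} $l(G)$ is the largest
$t$ for which there are closed connected subgroups
\[
G = G_0 > G_1 > \cdots > G_t = 1.
\]
A longest chain admits no refinement, so one may equally require each term to be
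maximal connected in the one before, as is done in \cite{BLS}. The purpose of
this paper is to give an elementary proof of the following result, which is
\cite[Theorem 1]{BLS}. Here ${\rm Sp}_n$ denotes the compact symplectic group of
rank $n/2$.

\begin{theorem}[Burness, Liebeck and Shalev]\label{t:simple}
The compact simple Lie groups, in any isogeny type, have the following lengths.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] For the classical groups,
\[
l(G) = \left\{\begin{array}{ll}
2n-2 & \mbox{if $G = {\rm SU}_n$, $n \geqs 2$} \\
\frac{3}{2}n-1 & \mbox{if $G = {\rm Sp}_n$, $n \geqs 4$ even} \\
n+\lfloor n/4 \rfloor-1 & \mbox{if $G = {\rm SO}_n$, $n \geqs 7$.}
\end{array}\right.
\]
\item[{\rm (ii)}] The groups $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have lengths
$5$, $11$, $13$, $17$, $20$, respectively.
\end{itemize}
\end{theorem}

The proof in \cite{BLS} is an induction that visits every maximal connected
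subgroup of every simple group. It draws on Borel and de Siebenthal's list of
subgroups of maximal rank \cite{BS}, on Dynkin's classification for the
exceptional groups \cite{Dyn}, on L\"ubeck's tables of small representations
\cite{Lub} and on the length formula of \cite{BLSalg}. Much of the effort goes
into subgroups of smaller rank. The argument given here disposes of all of these
at once, by observing that each of their roots is the restriction of a root of
$G$.

To make this precise, call a sequence of roots $\alpha_1, \ldots, \alpha_k$
\emph{irredundant} if
\[
\alpha_i \notin \Z\alpha_1 + \cdots + \Z\alpha_{i-1} \qquad (1 \leqs i \leqs k).
\]
Let $m(\Phi)$ be the largest number of terms in such a sequence in the root
system $\Phi$, with $m(\emptyset)=0$. Our second theorem is proved without
reference to the type of $G$.

\begin{theorem}\label{t:roots}
If $G$ is a compact connected Lie group with root system $\Phi$, then
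\[
l(G) = \rank G + m(\Phi).
\]
\end{theorem}

Note that $m$ is additive over the irreducible components of $\Phi$, since the
root lattice is the direct sum of their root lattices. Thus Theorem
\ref{t:roots} also gives $l(G) = \dim Z(G)^0 + \sum_i l(S_i)$, where the $S_i$
are the simple factors of $G$, which is the formula in \cite[Theorem 2]{BLS}.
The results of \cite{BLS} on depth are not considered here.

To deduce Theorem \ref{t:simple}, we follow the covolume of the lattice generated
by an irredundant sequence. A root that raises the rank multiplies the covolume
by at most its own length, and any other term divides it by at least $2$. The
resulting bound on $m(\Phi)$ is exact outside types $A_r$ and $E_6$, and these
two cases take only a few more lines.

Several ingredients have earlier sources. The description of subgroups of maximal
rank by sublattices and centralizers, which enters both lemmas of Section
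\ref{s:sub}, goes back to Borel and de Siebenthal \cite{BS}; we prove what we
need. The volume estimate adapts the Gram--Schmidt proof of Hadamard's
determinant inequality. The sequences in Lemma \ref{l:lower} are modelled on the
subgroup chains in \cite[Lemma 3.7 and Section 4.1]{BLS}, so the simplification
lies in the upper bound. For a full description of the quotients of a root
lattice by sublattices generated by roots, which we do not use, see Balnojan and
Hertling \cite{BH}.

Section \ref{s:sub} relates chains of subgroups to irredundant sequences, and
Section \ref{s:lat} computes $m(\Phi)$ for irreducible $\Phi$. The two theorems
are deduced in Section \ref{s:proofs}.

\section{Subgroups and their roots}\label{s:sub}

Let $G$ be a compact connected Lie group with maximal torus $T$. We regard the
root system $\Phi$ as a subset of the character group $X(T)$, written additively,
and we fix an inner product invariant under the Weyl group. The complexified Lie
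algebra of $G$ is
$\g = \mathfrak{t} \oplus \bigoplus_{\alpha \in \Phi} \g_\alpha$, where each
$\g_\alpha$ has dimension $1$. We use two standard facts about roots
$\alpha,\beta$ (see \cite[Chapters II and IV]{K}):
\begin{itemize}
\item[(a)] if $(\alpha,\beta)>0$ and $\alpha \neq \beta$, then
$\alpha-\beta \in \Phi$;
\item[(b)] if $\alpha+\beta \in \Phi$, then
$[\g_\alpha,\g_\beta] = \g_{\alpha+\beta}$.
\end{itemize}

\begin{lem}\label{l:mono}
Let $H$ be a proper closed connected subgroup of $G$, with root system $\Psi$.
Then
\[
\rank H + m(\Psi) < \rank G + m(\Phi).
\]
\end{lem}

\begin{proof}
Choose $T$ to contain a maximal torus $S$ of $H$, and let
$\mathfrak{h} \subseteq \g$ be the complexified Lie algebra of $H$. A root of $H$
is a nontrivial character of $S$ occurring in $\mathfrak{h}$, hence in $\g$, so
it is the restriction of a root of $G$. Given an irredundant sequence in $\Psi$,
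lift each term to $\Phi$. The lifted sequence is irredundant, because an integral
relation among its terms would restrict to the same relation on $S$. Therefore
$m(\Psi) \leqs m(\Phi)$, which proves the lemma when $S \neq T$.

Now suppose $S=T$. Then $\Psi$ is a proper subset of $\Phi$, since $G$ is
connected and $H \neq G$. We claim that $\Phi \cap \Z\Psi = \Psi$. As
$\Psi=-\Psi$, any $\beta \in \Phi \cap \Z\Psi$ can be written as
$\gamma_1 + \cdots + \gamma_k$ with all $\gamma_j \in \Psi$, and we show that
$\beta \in \Psi$ by induction on $k$. Since $(\beta,\beta)>0$, we have
$(\beta,\gamma_j)>0$ for some $j$. If $\beta = \gamma_j$ we are done. Otherwise
$\beta-\gamma_j$ is a root by (a), and it lies in $\Psi$ by induction. Then
$\g_\beta = [\g_{\beta-\gamma_j},\g_{\gamma_j}] \subseteq \mathfrak{h}$ by (b),
and the claim follows.

Any root in $\Phi \setminus \Psi$ can therefore be appended to any irredundant
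sequence in $\Psi$, so $m(\Psi)<m(\Phi)$.
\end{proof}

\begin{lem}\label{l:chain}
We have $l(G) \geqs \rank G + m(\Phi)$.
\end{lem}

\begin{proof}
Take an irredundant sequence $\alpha_1, \ldots, \alpha_m$ with $m=m(\Phi)$. For
$0 \leqs i \leqs m$, put $L_i = \Z\alpha_1 + \cdots + \Z\alpha_i$, let
$K_i \leqs T$ be the common kernel of the characters in $L_i$, and set
$H_i = C_G(K_i)^0$. By duality for tori, a character of $T$ is trivial on $K_i$
exactly when it lies in $L_i$. The complexified Lie algebra of $H_i$ is the fixed
space of $K_i$ on $\g$, so $H_i$ has root system $\Phi \cap L_i$. Since
$K_i \leqs K_{i-1}$ and $\alpha_i \in L_i \setminus L_{i-1}$, we obtain
\[
G \geqs H_m > \cdots > H_1 > H_0 = T.
\]
A chain of subtori of $T$ supplies a further $\rank G$ steps.
\end{proof}

\section{Irredundant sequences of roots}\label{s:lat}

In this section $\Phi$ is an irreducible reduced root system of rank $r$. The
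data we quote on individual systems can be found in \cite[Plates I--IX]{Bou}.
Define $e(\Phi)$ by Table \ref{tab}, whose last row is explained below. We will
show that $m(\Phi) = r+e(\Phi)$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccccccc} \hline
\Phi & A_r & B_r & C_r & D_r & G_2 & F_4 & E_6 & E_7 & E_8 \\ \hline
e(\Phi) & 0 & \lfloor r/2 \rfloor & r-1 & \lfloor r/2 \rfloor-1 & 1 & 3 & 1 & 3 & 4 \\
\delta(\Z\Phi) & r+1 & 1 & 2^{2-r} & 4 & 1/3 & 1/4 & 3 & 2 & 1 \\ \hline
\end{array}
\]
\caption{The integer $e(\Phi)$ and the determinant of the root lattice}
\label{tab}
\end{table}

Scale the inner product so that the longest roots have squared length $2$. For a
subgroup $L$ of $\Z\Phi$, let $\delta(L)$ be the Gram determinant of a
$\Z$-basis of $L$, with $\delta(0)=1$. This is the square of the covolume of $L$
in its real span. In particular, $\delta(\Z\Phi)$ is the determinant of the
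Cartan matrix times the product of $(\alpha,\alpha)/2$ over the simple roots
$\alpha$, which gives the values in the table.

\begin{lem}\label{l:upper}
We have $m(\Phi) \leqs r+e(\Phi)$.
\end{lem}

\begin{proof}
Let $\alpha_1, \ldots, \alpha_m$ be irredundant with $m = m(\Phi)$, and put
$L_i = \Z\alpha_1 + \cdots + \Z\alpha_i$. The sequence cannot be extended, so
$L_m = \Z\Phi$. Let $I$ be the set of indices $i$ such that $\alpha_i$ lies
outside the real span of $L_{i-1}$; thus $|I|=r$.

If $i \in I$, then $\delta(L_i) = h_i\,\delta(L_{i-1})$, where $h_i \leqs 2$ is
the squared distance from $\alpha_i$ to that span. If $i \notin I$, then
$L_{i-1}$ has finite index at least $2$ in $L_i$, so
$\delta(L_i) \leqs \delta(L_{i-1})/4$. Multiplying over all $i$, we get
\begin{equation}\label{e:vol}
4^{m-r}\,\delta(\Z\Phi) \leqs \prod_{i \in I} h_i \leqs 2^r.
\end{equation}
For $\Phi = B_r$, $C_r$, $D_r$, $G_2$, $F_4$, $E_7$, $E_8$, this bounds $4^{m-r}$
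by
\[
2^r, \quad 4^{r-1}, \quad 2^{r-2}, \quad 12, \quad 64, \quad 64, \quad 256,
\]
respectively. In each case $m-r \leqs e(\Phi)$, as required.

Next let $\Phi = A_r$, and view the root $\varepsilon_a-\varepsilon_b$ as an edge
joining $a$ and $b$ in a graph on $r+1$ vertices. Each edge of a cycle is a
signed sum of the other edges of that cycle. So the edges
$\alpha_1, \ldots, \alpha_m$ form a forest, and $m \leqs r$.

Finally, let $\Phi = E_6$. Here a set of pairwise orthogonal roots has at most
four members. Indeed, the Weyl group is transitive on $\Phi$, the roots
orthogonal to the highest root form a system $A_5$, and orthogonal roots of $A_5$
correspond to disjoint edges on six vertices. Hence at most four of the
$\alpha_i$ are orthogonal to all their predecessors. For each of the remaining
indices $i \in I$, of which there are at least two, some $j<i$ makes
$(\alpha_i,\alpha_j)$ a nonzero integer, and so
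\[
h_i \leqs 2 - \frac{(\alpha_i,\alpha_j)^2}{(\alpha_j,\alpha_j)} \leqs \frac{3}{2}.
\]
Now \eqref{e:vol} gives $4^{m-6} \cdot 3 \leqs 2^4 (3/2)^2 = 36$, whence
$m \leqs 7$.
\end{proof}

\begin{lem}\label{l:lower}
We have $m(\Phi) \geqs r+e(\Phi)$.
\end{lem}

\begin{proof}
We exhibit an irredundant sequence with $r+e(\Phi)$ terms. Scaling is irrelevant
here, and we use the coordinates of \cite{Bou}.

For $A_r$, take the simple roots. For $G_2$, with short and long simple roots
$\alpha$ and $\beta$, take $\beta$, $3\alpha+\beta$, $\alpha$. For $C_r$, take
\[
2\varepsilon_1, \ldots, 2\varepsilon_r, \;
\varepsilon_1-\varepsilon_2, \ldots, \varepsilon_{r-1}-\varepsilon_r,
\]
noting that $\varepsilon_i-\varepsilon_{i+1}$ is the first term with an odd entry
in position $i+1$.

For the other types, let $\sigma_k$ be the sequence that lists the
$2\lfloor k/2 \rfloor$ linearly independent vectors
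$\varepsilon_{2i-1} \pm \varepsilon_{2i}$ with $2i \leqs k$, and then the vectors
$\varepsilon_{2i}-\varepsilon_{2i+1}$ with $2i<k$ in increasing order of $i$. It
has $k+\lfloor k/2 \rfloor-1$ terms. It is irredundant, because
$\varepsilon_{2i}-\varepsilon_{2i+1}$ is the first term whose entries beyond
position $2i$ have odd sum. Each of $F_4$, $E_6$, $E_7$, $E_8$ has a root $\eta$
with all entries $\pm\frac{1}{2}$, and we choose the following sequences:
\[
\begin{array}{llc} \hline
\Phi & \mbox{Sequence} & \mbox{Number of terms} \\ \hline
D_r & \sigma_r & r+\lfloor r/2 \rfloor-1 \\
B_r & \sigma_r, \; \varepsilon_1 & r+\lfloor r/2 \rfloor \\
F_4 & \sigma_4, \; \varepsilon_1, \; \eta & 7 \\
E_6 & \sigma_5, \; \eta & 7 \\
E_7 & \sigma_6, \; \varepsilon_7-\varepsilon_8, \; \eta & 10 \\
E_8 & \sigma_8, \; \eta & 12 \\ \hline
\end{array}
\]
These are irredundant: wherever it appears, $\varepsilon_1$ is the first term
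with odd coordinate sum, $\varepsilon_7-\varepsilon_8$ is the first appended
after $\sigma_6$ and is orthogonal to it, and $\eta$ is the first term with a
non-integral entry.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:roots}}

Let $G = G_0 > \cdots > G_t = 1$ be a chain of closed connected subgroups, and
let $\Phi_i$ be the root system of $G_i$. By Lemma \ref{l:mono}, the integers
$\rank G_i + m(\Phi_i)$ decrease strictly from $\rank G + m(\Phi)$ to $0$. Hence
$t \leqs \rank G + m(\Phi)$, and Lemma \ref{l:chain} shows that this bound is
attained. \qed

\subsection{Proof of Theorem \ref{t:simple}}

Let $G$ be simple of rank $r$. Theorem \ref{t:roots}, together with Lemmas
\ref{l:upper} and \ref{l:lower}, gives
\[
l(G) = 2r+e(\Phi).
\]
The groups ${\rm SU}_{r+1}$, ${\rm Sp}_{2r}$, ${\rm SO}_{2r+1}$ and
${\rm SO}_{2r}$ have root systems $A_r$, $C_r$, $B_r$ and $D_r$. By Table
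\ref{tab}, their lengths are
\[
2r, \qquad 3r-1, \qquad 2r+\lfloor r/2 \rfloor, \qquad 2r+\lfloor r/2 \rfloor-1.
\]
This is part (i), since $\lfloor n/4 \rfloor = \lfloor r/2 \rfloor$ for
$n \in \{2r,2r+1\}$. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ we obtain $4+1$,
$8+3$, $12+1$, $14+3$, $16+4$, which is part (ii). \qed

\end{document}
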